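\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title[Navier-Stokes equations with far field vacuum]{A short proof of local existence for polytropic fluids with degenerate viscosities and far field vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhu's local existence and uniqueness theorem for the isentropic compressible Navier-Stokes equations in $\R^3$ with viscosities $\mu=\alpha\rho$ and $\lambda=\rho E(\rho)$, large $H^2$ data and vacuum in the far field. In Lagrangian coordinates the system becomes a single uniformly parabolic equation for the velocity, in which $\nabla\log\rho_0$ is a fixed lower order coefficient. This equation is solved by one linear lemma and one application of the contraction principle. The proof covers all adiabatic exponents $1<\gamma\le3$, including the range $2<\gamma<3$ left out of the original theorem.
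\end{abstract}

\maketitle

\section{Introduction}

Kinetic theory predicts that the viscosity of a gas varies with its temperature. In an isentropic flow it is therefore a function of the density, and it vanishes at vacuum. We study the corresponding Navier-Stokes system in $\R^3$,
\begin{equation}\label{NS}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\[2pt]
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P=\dv\mathbb{T},
\end{cases}
\end{equation}
with the initial and far field conditions
\begin{equation}\label{IC}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad (\rho,u)\to(0,0)\quad\text{as }|x|\to\infty .
\end{equation}
The unknowns are the density $\rho\ge0$ and the velocity $u\in\R^3$. The pressure and the viscous stress are
\begin{equation}\label{law}
P=A\rho^\gamma,\qquad \mathbb{T}=\rho Q,\qquad Q=\alpha\big(\nabla u+(\nabla u)^\top\big)+E(\rho)\dv u\,I,
\end{equation}
where $I$ is the identity matrix and
\begin{equation}\label{coef}
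A>0,\quad 1<\gamma\le3,\quad \alpha>0,\quad E\in C^2([0,\infty)),\quad 2\alpha+3E\ge0 .
\end{equation}

Away from vacuum, local solvability goes back to Nash \cite{Nash}. Danchin \cite{Dan} obtained it in critical Besov spaces, with density-dependent viscosities, by a contraction argument in Lagrangian coordinates. He assumes that $\inf\rho_0>0$ and that the viscous operator is uniformly elliptic, and both assumptions fail here. For constant viscosities and data with vacuum, local strong solutions were constructed by Cho, Choe and Kim \cite{CCK} under a compatibility condition.

For viscosities proportional to $\rho$ and far field vacuum, Li, Pan and Zhu \cite{LPZ} proved local existence in two dimensions, taking $\nabla\rho/\rho$ as an additional unknown. Zhu \cite{Zhu} then treated \eqref{NS}--\eqref{coef} in $H^2(\R^3)$ for $1<\gamma\le2$ and $\gamma=3$. His proof linearizes in Eulerian coordinates and lifts the density off zero. It derives estimates independent of the lift, using the effective viscous flux and the time-differentiated momentum equation. It then removes the lift by compactness and iterates on three coupled unknowns. Recent local theories for other viscosity laws with far field vacuum, such as \cite[Section 10]{CZZ} and \cite{LLY}, also pass through regularized problems. Our purpose is to prove Zhu's theorem without any of these steps.

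We write $|f|_p$ for the norm of $L^p(\R^3)$, and $\|f\|_s=|\Lambda^sf|_2$ for that of $H^s(\R^3)$, where $\Lambda=(1-\Delta)^{1/2}$. Further,
\begin{gather*}
D^1=\{f\in L^6:\ |f|_{D^1}=|\nabla f|_2<\infty\},\qquad D^3=\{f\in L^1_{loc}:\ \nabla^3f\in L^2\},\\
C_TZ=C([0,T];Z),\qquad L^2_TZ=L^2(0,T;Z).
\end{gather*}
Our matrix conventions are $(\nabla u)_{ij}=\partial_ju_i$, $(\dv S)_i=\sum_j\partial_jS_{ij}$, $S:W=\sum_{i,j}S_{ij}W_{ij}$ and $|S|^2=S:S$.

As in \cite{Zhu}, introduce
\[
\kappa=\frac{\gamma-1}{2}\in(0,1],\qquad c=\sqrt{A\gamma}\,\rho^{\kappa},\qquad \psi=\frac{\nabla c}{\kappa c}=\frac{\nabla\rho}{\rho}.
\]
In these variables \eqref{NS}--\eqref{IC} reads
\begin{equation}\label{ref}
\begin{cases}
c_t+u\cdot\nabla c+\kappa c\dv u=0,\\[2pt]
u_t+u\cdot\nabla u+\kappa^{-1}c\nabla c=\dv Q+Q\psi,\\[2pt]
(c,u)|_{t=0}=(c_0,u_0),\qquad (c,u)\to(0,0)\quad\text{as }|x|\to\infty.
\end{cases}
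\end{equation}
Since $2\kappa+1=\gamma$, the second equation is the same as
\begin{equation}\label{mom}
u_t+u\cdot\nabla u=\dv S+S\psi,\qquad S=Q-\gamma^{-1}c^2I .
\end{equation}

\begin{definition}[\textbf{Regular solutions}, \cite{Zhu}]\label{def}
A pair $(c,u)$ is a regular solution of \eqref{NS}--\eqref{IC} on $[0,T]$ if
\begin{itemize}
\item[(A)] it satisfies \eqref{ref} almost everywhere;
\item[(B)] $c\ge0$, $c\in C_TH^2$ and $c_t\in C_TH^1$;
\item[(C)] $\psi\in C_TD^1$ and $\psi_t\in C_TL^2$;
\item[(D)] $u\in C_TH^2\cap L^2_TD^3$ and $u_t\in C_TL^2\cap L^2_TD^1$.
\end{itemize}
\end{definition}

\begin{theorem}[\textbf{Local existence and uniqueness}]\label{main}
Assume \eqref{coef}, and let the initial data satisfy
\begin{equation}\label{data}
c_0\ge0,\qquad (c_0,u_0)\in H^2,\qquad \psi_0=\frac{\nabla c_0}{\kappa c_0}\in D^1 .
\end{equation}
Then for some $T_*>0$ the problem \eqref{NS}--\eqref{IC} has exactly one regular solution on $[0,T_*]$. Its density is positive and continuous on $[0,T_*]\times\R^3$. The time $T_*$ depends only on $\alpha,A,\gamma,E$ and an upper bound $b_0$ for $\|c_0\|_2+\|u_0\|_2+|\psi_0|_{D^1}$.
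\end{theorem}

\begin{remark}
For $1<\gamma\le2$ and $\gamma=3$ this is \cite[Theorem 1.1]{Zhu}. As there, \eqref{data} includes the requirement that the quotient $\psi_0$ be defined, that is, $c_0>0$ almost everywhere. The exponents $2<\gamma<3$ are excluded in that theorem because $E(\rho)$ need not be a $C^2$ function of $c$. We keep $E$ as a function of $\rho$, so this difficulty does not arise.
\end{remark}

We also recover \cite[Corollary 1.1]{Zhu}, for the same larger range of $\gamma$.

\begin{corollary}[\textbf{Strong solutions}]\label{cor}
The solution of Theorem \ref{main} satisfies $\rho\in C_{T_*}H^2$ and $\rho_t\in C_{T_*}H^1$, and $(\rho,u)$ solves \eqref{NS}--\eqref{IC} almost everywhere.
\end{corollary}

The idea of the proof is that \eqref{mom} reads $\rho(u_t+u\cdot\nabla u)=\dv(\rho S)$, and that the measure $\rho\,dx$ is carried by the flow. In Lagrangian coordinates the degenerate weight is therefore the given function $\rho_0$, on both sides of the equation. After division by $\rho_0$, all that remains of the degeneracy is the fixed coefficient $\psi_0$. The hypothesis $\psi_0\in D^1$ makes the corresponding term of lower order, both in $L^2$ and in $H^2$. Thus no transport equation has to be estimated, and the lower bound of $\rho_0$ never enters.

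The Lagrangian fixed point scheme, with the viscous operator frozen at $\rho_0$, is Danchin's \cite{Dan}. Lagrangian coordinates were used with far field vacuum in one dimension by Li and Xin \cite{LX}, and for uniqueness with rough densities in \cite{DFP}. The role of $\psi$ comes from \cite{LPZ,Zhu}. Contracting in a weak norm on a ball of a strong norm is the classical device found in \cite{Maj}. Our contribution is the observation that together these reduce Theorem \ref{main} to a G\aa rding inequality. Apart from Sobolev inequalities and basic facts on ordinary differential equations, the only result we quote is the theorem of J.-L. Lions on linear parabolic equations.

Section 2 collects four preliminary lemmas. Theorem \ref{main} is proved in Section 3, and Corollary \ref{cor} in Section 4.

\section{Preliminary}

We use freely that $H^2\subset L^\infty\cap W^{1,4}$, that $H^1\subset D^1\subset L^6$, and that multiplication is continuous from $H^2\times H^k$ to $H^k$ for $k=0,1,2$. The first lemma handles products with a function in $D^1$.

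\begin{lemma}\label{prod}
For $g\in D^1$, $h\in H^2$, $f\in L^2$ and $\phi\in H^1$,
\begin{align}
|gh|_2+|g\nabla h|_2+|h\nabla g|_2&\le C|g|_{D^1}\|h\|_1^{1/2}\|h\|_2^{1/2},\label{p1}\\
|gf\phi|_1&\le C|g|_{D^1}|f|_2\,|\phi|_2^{1/2}\|\phi\|_1^{1/2}.\label{p2}
\end{align}
In particular, multiplication is continuous from $D^1\times H^2$ to $H^1$.
\end{lemma}

\begin{proof}
Combine H\"older's inequality with $|g|_6\le C|g|_{D^1}$ and the Gagliardo-Nirenberg inequalities $|\phi|_3\le C|\phi|_2^{1/2}\|\phi\|_1^{1/2}$ and $|h|_\infty\le C\|h\|_1^{1/2}\|h\|_2^{1/2}$.
\end{proof}

The second lemma is the continuity of composition in $H^2$.

\begin{lemma}\label{comp}
Let $f$ be $C^2$ near a compact convex set $\cK\subset\R^m$, and let $\bar g\in\cK$ and $M>0$. There is a nondecreasing function $\omega$ with $\omega(0+)=0$ such that
\[
\|f(g)-f(h)\|_2\le\omega(\|g-h\|_2)
\]
for all $g,h:\R^3\to\cK$ with $\|g-\bar g\|_2,\|h-\bar g\|_2\le M$. In particular, if $g$ takes values in $\cK$ and $g-\bar g\in C_TH^2$, then $f(g)-f(\bar g)\in C_TH^2$.
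\end{lemma}

\begin{proof}
Let $d=\|g-h\|_2$. Then $|f(g)-f(h)|_2\le Cd$ and $|g-h|_\infty+|\nabla(g-h)|_4\le Cd$. In the identity
\begin{align*}
\nabla^2\big(f(g)-f(h)\big)={}&f'(g)\nabla^2(g-h)+\big(f'(g)-f'(h)\big)\nabla^2h\\
&+f''(g)\big(\nabla g\otimes\nabla g-\nabla h\otimes\nabla h\big)+\big(f''(g)-f''(h)\big)\nabla h\otimes\nabla h,
\end{align*}
the first three terms have $L^2$ norm at most $Cd$. The last has $L^2$ norm at most $C|f''(g)-f''(h)|_\infty$, and $f''$ is uniformly continuous on $\cK$.
\end{proof}

The third is Lions' theorem for the triple $H^1\subset L^2\subset H^{-1}$; see \cite[Chapter 3]{LM} or \cite[Theorem 10.9]{Bre}.

\begin{lemma}\label{lions}
Let $\cL:H^1\to H^{-1}$ be bounded and linear, with
\[
\langle\cL z,z\rangle\ge\nu\|z\|_1^2-C_0|z|_2^2\qquad\text{for all }z\in H^1,
\]
where $\nu>0$. Let $0<T\le1$, $z_0\in L^2$ and $f\in L^2_TH^{-1}$. Then the problem $z_t+\cL z=f$, $z(0)=z_0$ has a unique solution with $z\in L^2_TH^1$ and $z_t\in L^2_TH^{-1}$. It belongs to $C_TL^2$, and
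\[
\|z\|_{L^2_TH^1}\le C(\nu,C_0)\big(|z_0|_2+\|f\|_{L^2_TH^{-1}}\big).
\]
\end{lemma}

The estimate is Gronwall's inequality applied to $\frac12\frac{d}{dt}|z|_2^2+\langle\cL z,z\rangle=\langle f,z\rangle$.

The last lemma concerns the data; for a similar positivity statement see \cite{LLY}. From now on $C$ depends only on $\alpha,A,\gamma,E$ and $b_0$, and never on $T$.

\begin{lemma}\label{pos}
Under \eqref{data}, $\rho_0$ is positive everywhere and $\|\rho_0\|_2\le C$.
\end{lemma}

\begin{proof}
For $\delta>0$ we have $|\nabla\log(c_0+\delta)|\le\kappa|\psi_0|\in L^6$. Morrey's inequality gives
\[
\big|\log(c_0(x)+\delta)-\log(c_0(x')+\delta)\big|\le C|x-x'|^{1/2}.
\]
Choosing $x'$ with $c_0(x')>0$ and letting $\delta\to0$, we find $c_0(x)>0$. Since $c_0$ is bounded and $1/\kappa\ge1$, we have $\rho_0\le Cc_0$. Hence $|\nabla\rho_0|=\rho_0|\psi_0|\le C|\nabla c_0|$, so that $\rho_0\in H^1$ and $\nabla\rho_0\in L^3$. Finally, $\nabla^2\rho_0=\psi_0\otimes\nabla\rho_0+\rho_0\nabla\psi_0\in L^2$.
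\end{proof}

\section{Existence of the unique regular solution}

We extend $E$ to a $C^2$ function on $\R$. Throughout this section $0<T\le1$, except in the uniqueness proof, where $T$ is arbitrary.

\subsection{Lagrangian reformulation}
For a vector field $v\in L^2_TH^1$, put
\[
X_v(t,y)=y+\int_0^tv(t',y)\,dt',\qquad F_v=\nabla X_v,\qquad J_v=\det F_v .
\]
We drop the subscript when no confusion can arise. For $r\in\R$ and $3\times3$ matrices $F,W$ with $\det F>0$, define
\begin{align*}
\cA(r,F)W&=\Big[\alpha\big(WF^{-1}+(WF^{-1})^\top\big)+E\Big(\frac{r}{\det F}\Big)\tr(WF^{-1})I\Big]F^{-\top},\\
\Pi(F)&=\gamma^{-1}(\det F)^{1-\gamma}F^{-\top}.
\end{align*}
All we need of these formulas is the value $\cA(r,I)$, and the fact that $\cA$ and $\Pi$ are $C^2$ near the compact convex set
\[
\cK=\big\{(r,F):\ 0\le r\le|\rho_0|_\infty,\ |F-I|\le\tfrac12\big\}.
\]
The Lagrangian problem is
\begin{equation}\label{lag}
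v_t=\cD\,\Sigma(v),\qquad v(0)=u_0,
\end{equation}
where
\[
\Sigma(v)=\cA(\rho_0,F_v)\nabla v-c_0^2\,\Pi(F_v),\qquad \cD\Sigma=\dv\Sigma+\Sigma\psi_0 .
\]

Suppose that $X=X_v$ is $C^1$ in $(t,y)$ and that $|F-I|\le\frac12$. Then $X(t,\cdot)$ differs from the identity by a contraction, so it is bijective, and $(t,y)\mapsto(t,X(t,y))$ is a $C^1$ diffeomorphism. We may thus define $(c,u)$ by
\begin{equation}\label{link}
u\circ X=v,\qquad c\circ X=c_0J^{-\kappa}\quad(\text{equivalently, }\rho\circ X=\rho_0/J).
\end{equation}

\begin{lemma}[\textbf{Change of variables}]\label{equiv}
In this situation, assume that $v\in H^1((0,T)\times\R^3)$ and that $c(t)\in H^2$ for every $t$. Then \eqref{mom} holds in the sense of distributions if and only if $v_t=\cD\Sigma(v)$.
\end{lemma}

\begin{proof}
Write $\dot u=u_t+u\cdot\nabla u$. The chain rule gives $\dot u\circ X=v_t$ and $(\nabla u)\circ X=\nabla v\,F^{-1}$. Hence $(S\circ X)F^{-\top}=\Sigma(v)$. Also $\rho\,dx=\rho_0\,dy$. So for almost every $t$ and every compactly supported vector field $\phi\in H^1$, with $\varphi=\phi\circ X(t)$,
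\[
\int\rho\,\big(\dot u\cdot\phi+S:\nabla\phi\big)\,dx=\int\rho_0\big(v_t\cdot\varphi+\Sigma(v):\nabla\varphi\big)\,dy .
\]
Since $\nabla\rho=\rho\psi$ and $\nabla\rho_0=\rho_0\psi_0$, this says that
\[
\langle\dot u-\dv S-S\psi,\ \rho\phi\rangle=\langle v_t-\cD\Sigma(v),\ \rho_0\varphi\rangle .
\]
The functions $\rho(t)$ and $\rho_0$ are positive and lie in $H^2_{loc}$. Therefore both $\rho\phi$ and $\rho_0\varphi$ run through all compactly supported $H^1$ fields.
\end{proof}

\subsection{The linear problem}
Let $e=E(\rho_0)$. By Lemmas \ref{comp} and \ref{pos}, $\|e-E(0)\|_2\le C$. Set
\[
Q_0w=\cA(\rho_0,I)\nabla w=\alpha\big(\nabla w+(\nabla w)^\top\big)+e\dv w\,I .
\]
Then $Q_0:H^{k+1}\to H^k$ is bounded for $k=0,1,2$. We work in the spaces
\[
\mathbb{E}^s_T=\{w\in L^2_TH^{s+1}:\ w_t\in L^2_TH^{s-1}\}\subset C_TH^s .
\]

\begin{lemma}[\textbf{Linear estimate}]\label{lin}
Let $s\in\{0,2\}$, $w_0\in H^s$ and $G\in L^2_TH^s$. The problem
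\begin{equation}\label{linear}
w_t=\cD(Q_0w+G),\qquad w(0)=w_0
\end{equation}
has a unique solution $w\in\mathbb{E}^s_T$, and
\[
\|w\|_{L^2_TH^{s+1}}\le K\big(\|w_0\|_s+\|G\|_{L^2_TH^s}\big),
\]
where $K\ge1$ depends only on $\alpha,A,\gamma,E$ and $b_0$.
\end{lemma}

\begin{proof}
By Lemma \ref{prod}, $\cD:H^s\to H^{s-1}$ is bounded. In terms of $z=\Lambda^sw$, the equation reads
\[
z_t+\cL_sz=\Lambda^s\cD G,\qquad \cL_s=-\Lambda^s\cD Q_0\Lambda^{-s}:\ H^1\to H^{-1}.
\]
It suffices to check the hypothesis of Lemma \ref{lions} for $\cL_s$. Let
\[
Lz=-\dv Q_0z=-\alpha\Delta z-\nabla\big((\alpha+e)\dv z\big).
\]
Since $\alpha+e\ge0$ by \eqref{coef}, we have $\langle Lz,z\rangle\ge\alpha|\nabla z|_2^2$. We claim that
\begin{equation}\label{lower}
|\langle\cL_sz-Lz,z\rangle|\le C|z|_2^{1/2}\|z\|_1^{3/2}.
\end{equation}
For $s=0$ we have $\cL_0z-Lz=-(Q_0z)\psi_0$, and \eqref{lower} follows from \eqref{p2}. For $s=2$ we have $z=w-\Delta w$, and the Leibniz rule gives
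\[
\cL_2z-Lz=\nabla\big(2\nabla e\cdot\nabla\dv w+\Delta e\,\dv w\big)-\Lambda^2\big((Q_0w)\psi_0\big).
\]
Apply \eqref{p1} with $(g,h)=(\nabla e,\dv w)$ and with $(g,h)=(\psi_0,Q_0w)$. This gives
\[
\|\cL_2z-Lz\|_{-1}\le C\|w\|_2^{1/2}\|w\|_3^{1/2}=C|z|_2^{1/2}\|z\|_1^{1/2},
\]
which proves \eqref{lower}. By Young's inequality, $\langle\cL_sz,z\rangle\ge\frac\alpha2\|z\|_1^2-C|z|_2^2$.
\end{proof}

\subsection{The fixed point}
Problem \eqref{lag} is \eqref{linear} with $w=v$, $w_0=u_0$ and
\[
G=G(v):=\big[\cA(\rho_0,F_v)-\cA(\rho_0,I)\big]\nabla v-c_0^2\,\Pi(F_v).
\]
The next estimate gives both the contraction property and uniqueness.

\begin{lemma}[\textbf{Difference estimate}]\label{diff}
Let $N\ge1$ and $N\sqrt T\le\frac12$. Let $v,\tilde v\in L^2_TH^1$ have gradients of norm at most $N$ in $L^2_TL^\infty$. Then $|F_v-I|\le\frac12$, $|F_{\tilde v}-I|\le\frac12$, and
\[
\|G(v)-G(\tilde v)\|_{L^2_TL^2}\le CN\sqrt T\,\|v-\tilde v\|_{L^2_TH^1}.
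\]
\end{lemma}

\begin{proof}
The Cauchy-Schwarz inequality in time gives
\[
|F_v-I|,\ |F_{\tilde v}-I|\le N\sqrt T,\qquad \sup_{t\le T}|F_v-F_{\tilde v}|_2\le\sqrt T\,\|v-\tilde v\|_{L^2_TH^1}.
\]
Since $\cA$ and $\Pi$ are Lipschitz on $\cK$ and $c_0$ is bounded, we have pointwise
\[
|G(v)-G(\tilde v)|\le C|F_v-I|\,|\nabla(v-\tilde v)|+C(1+|\nabla\tilde v|)\,|F_v-F_{\tilde v}| .
\]
Take the norm in $L^2_TL^2$, noting that $1+|\nabla\tilde v|$ has norm at most $2N$ in $L^2_TL^\infty$.
\end{proof}

\begin{lemma}[\textbf{The Lagrangian solution}]\label{fix}
For some $T>0$ depending only on $\alpha,A,\gamma,E$ and $b_0$, problem \eqref{lag} has a solution $v\in\mathbb{E}^2_T$ with $|F_v-I|\le\frac12$.
\end{lemma}

\begin{proof}
Let $R=K(b_0+1)$ and
\[
\mathcal{B}=\{v:\ \|v\|_{L^2_TH^3}\le R\}.
\]
This ball is weakly compact in $L^2_TH^3$, hence complete for the metric of $L^2_TH^1$. For $v\in\mathcal{B}$ we have $\|\nabla v\|_{L^2_TL^\infty}\le N$ for a fixed $N=CR\ge R$. Also $F_v-I\in C_TH^2$, with norm at most $R\sqrt T$. Take $T$ so small that $N\sqrt T\le\frac12$. Then $(\rho_0,F_v)$ takes values in $\cK$. We apply Lemma \ref{comp} to $\cA$ and $\Pi$, with $g=(\rho_0,F_v)$, $h=(\rho_0,I)$ and $\bar g=(0,I)$. Since $H^2$ is an algebra,
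\[
\|G(v)\|_{L^2_TH^2}\le CR\,\omega(R\sqrt T)+C\sqrt T\le1
\]
for small $T$.

Let $\Phi(v)\in\mathbb{E}^2_T$ solve \eqref{linear} with $w_0=u_0$ and $G=G(v)$. Lemma \ref{lin} with $s=2$ shows that $\Phi(\mathcal{B})\subset\mathcal{B}$. The same lemma with $s=0$, together with Lemma \ref{diff}, gives
\begin{equation}\label{contr}
\|\Phi(v)-\Phi(\tilde v)\|_{L^2_TH^1}\le KCN\sqrt T\,\|v-\tilde v\|_{L^2_TH^1}.
\end{equation}
So $\Phi$ is a contraction for small $T$. Its fixed point lies in $\mathbb{E}^2_T$ and solves \eqref{lag}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
\underline{Step 1}. Return to Eulerian coordinates.
Let $T_*=T$ and $v$ be given by Lemma \ref{fix}. Both $X_t=v$ and $F-I$ lie in $C_TH^2$, so $X$ is $C^1$ in $(t,y)$. Let $Y(t)=X(t)^{-1}$. By Lemma \ref{comp}, the functions $F^{-1}-I$, $J^{-\kappa}-1$, $J^{-1}-1$ and $\log J$ belong to $C_TH^2$.

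We claim that $g\mapsto g\circ Y$ preserves the spaces
\[
C_TH^k,\quad L^2_TH^k\quad(0\le k\le3),\qquad\text{and}\qquad C_TD^1 .
\]
For $p=2,6$, composition with $Y(t)$ is bounded on $L^p$ uniformly in $t$, because $J$ is bounded. It is also strongly continuous in $t$. This is clear on compactly supported continuous functions, since $|Y(t)-Y(t')|\le2|t-t'|\sup|v|$, and it follows on $L^p$ by density. Thus $C_TL^p$ and $L^2_TL^2$ are preserved. Next,
\[
\nabla(g\circ Y)=(\nabla g\,F^{-1})\circ Y,
\]
and multiplication by $F^{-1}$ preserves $C_TH^{k-1}$ and $L^2_TH^{k-1}$ for $1\le k\le3$. The claim follows by induction on $k$ for $H^k$, and directly for $D^1$.

Define $(c,u)$ by \eqref{link}. Explicitly,
\begin{gather*}
u=v\circ Y,\qquad c=(c_0J^{-\kappa})\circ Y,\qquad \rho=(\rho_0/J)\circ Y>0,\\
\psi=\big(F^{-\top}(\psi_0-\nabla\log J)\big)\circ Y,\qquad u_t=v_t\circ Y-u\cdot\nabla u .
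\end{gather*}
The claim and Lemmas \ref{prod} and \ref{pos} give
\begin{equation}\label{reg}
c,\rho,u\in C_TH^2,\qquad \psi\in C_TD^1,\qquad u\in L^2_TH^3,\qquad u_t\in L^2_TH^1 .
\end{equation}
In particular, $\rho$ is continuous on $[0,T]\times\R^3$, and $(c,u)$ tends to zero as $|x|\to\infty$. The initial conditions hold because $X(0)$ is the identity.

\smallskip
\underline{Step 2}. The equations and the time derivatives.
Liouville's formula $J_t=J\,(\dv u)\circ X$ and the chain rule give
\begin{equation}\label{mass}
\partial_t\big(J^\kappa\,c\circ X\big)=J^\kappa\,\big(c_t+u\cdot\nabla c+\kappa c\dv u\big)\circ X .
\end{equation}
The left side vanishes by \eqref{link}, so the first equation of \eqref{ref} holds. The second holds by Lemma \ref{equiv}. Moreover, $E(\rho)-E(0)\in C_TH^2$ by Lemma \ref{comp}, so $S\in C_TH^1$. We can now read off from the equations and \eqref{reg} that
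\begin{align*}
c_t&=-u\cdot\nabla c-\kappa c\dv u\in C_TH^1,\\
\psi_t&=\nabla(\log\rho)_t=-\nabla(u\cdot\psi+\dv u)\in C_TL^2,\\
u_t&=-u\cdot\nabla u+\dv S+S\psi\in C_TL^2 .
\end{align*}
Here we used Lemma \ref{prod} for $u\cdot\psi$, and $|S\psi|_2\le|S|_3|\psi|_6$. All terms in \eqref{ref} are functions, so the equations hold almost everywhere. This proves (A)--(D).

\smallskip
\underline{Step 3}. Uniqueness.
Let $(c,u)$ be any regular solution on an interval $[0,T]$. The field $u$ is bounded and continuous, and $u\in L^2_TH^3\subset L^1(0,T;C^1_b)$. So its flow $X$ is $C^1$ in $(t,y)$, each $X(t)$ is a diffeomorphism, and $F=\nabla X$ and $F^{-1}$ are bounded. Put $v=u\circ X$. Then $X=X_v$ and
\[
\nabla v=(\nabla u\circ X)F\in L^2_T(L^2\cap L^\infty),\qquad v,\ v_t=(u_t+u\cdot\nabla u)\circ X\in L^2_TL^2 .
\]
By \eqref{mass}, the relations \eqref{link} hold on $[0,T]$. In particular $c>0$.

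Let $(\tilde c,\tilde u)$ be a second regular solution with the same data, and define $\tilde v$ in the same way. Let $N\ge1$ bound $\nabla v$ and $\nabla\tilde v$ in $L^2_TL^\infty$, and take $\tau\in(0,T]$ with $N\sqrt\tau\le\frac12$. By Lemma \ref{equiv}, both $v$ and $\tilde v$ solve \eqref{lag} in $\mathbb{E}^0_\tau$. As in \eqref{contr}, Lemma \ref{lin} with $s=0$ and Lemma \ref{diff} give
\[
\|v-\tilde v\|_{L^2_\tau H^1}\le KCN\sqrt\tau\,\|v-\tilde v\|_{L^2_\tau H^1}.
\]
Hence $v=\tilde v$ on $[0,\tau]$ for small $\tau$, and then $(c,u)=(\tilde c,\tilde u)$ there by \eqref{link}.

Finally, let $[0,t_0]$ be the largest interval on which the two solutions agree; it is closed by continuity. Their common value at $t_0$ satisfies \eqref{data}. If $t_0<T$, the above argument started at $t_0$ would enlarge the interval. So $t_0=T$.
\end{proof}

\section{Existence of the local strong solution}

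\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{reg}, $\rho\in C_{T_*}H^2$, so $\rho$ vanishes at infinity. Multiplying the first equation of \eqref{ref} by $\rho/(\kappa c)$ gives $\rho_t=-\dv(\rho u)\in C_{T_*}H^1$. Multiplying \eqref{mom} by $\rho$ gives
\[
\rho(u_t+u\cdot\nabla u)=\dv(\rho S)=\dv\mathbb{T}-\nabla P,
\]
and together with the continuity equation this is \eqref{NS}. The definition of a strong solution in \cite{Zhu} contains one more condition, on the set $\{\rho=0\}$. That set is empty here.
\end{proof}

\end{document}
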